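# The longest path in the divisor graph has length asymptotic to $cn/\log n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the largest number of vertices in a simple path of the divisor graph on $\{1,\dots,n\}$. We prove that $f(n)\sim cn/\log n$ for a constant $c>3$. This establishes the asymptotic formula and the lower bound in a conjecture of Saias. We also obtain an asymptotic formula for the graph in which two integers are adjacent when their least common multiple is at most $n$.

## 1. Introduction

In the divisor graph, two distinct positive integers are adjacent if one divides the other. Let $f(n)$ be the largest number of vertices in a path on the integers up to $n$. Let $g(n)$ be the same quantity when adjacency of $u,v$ means $\operatorname{lcm}(u,v)\le n$. Write $f(n,y)$ and $g(n,y)$ when only $y$-smooth integers, those with no prime factor above $y$, are allowed.

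### Previous results

The problem arose from work of Erdős, Freud and Hegyvári [2].

- In 1983, Pomerance [6] proved $f(n)=o(n)$ and Pollington [5] proved $f(n)\ge n^{1-o(1)}$.
- Tenenbaum [10] proved $f(n)=(n/\log n)(\log\log n)^{O(1)}$.
- Saias [7] proved $f(n)\asymp g(n)\asymp n/\log n$.
- Saias [8] proved $f(n)\ge A(n/2)$, where $A(x)$ is the size of the Schinzel–Szekeres set $\mathcal A(x)$ defined in §2.
- Weingartner [11] proved $A(x)\sim ax/\log x$ with $a=1.53796\ldots$. This gives the best previous lower bound, $f(n)>0.76898\,n/\log n$ for large $n$.

Saias [8, Conjecture F] conjectured that $f(n)\sim cn/\log n$ with $3<c<7$. He divided this into three questions: the existence of the limit, the lower bound, and the upper bound. We settle the first two.

### New results

**Theorem 1.** There are constants $c'\ge c>0$ such that, for every $\varepsilon>0$,
$$f(n)=\frac{cn}{\log n}+O_\varepsilon\Big(\frac n{(\log n)^{7/5-\varepsilon}}\Big),\qquad g(n)=\frac{c'n}{\log n}+O_\varepsilon\Big(\frac n{(\log n)^{7/5-\varepsilon}}\Big).$$

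**Theorem 2.** For $x,y\ge2$, $f(x,y)$ is at least the number of $y$-smooth elements of $\mathcal A(2x)$. In particular $f(x)\ge A(2x)$, and $c\ge 2a>3.0759$.

Saias [8, (1.4)] also conjectured an approximate Buchstab identity for $f(n,y)$, uniformly in $y$. We prove it for $y\ge n^\varepsilon$.

**Theorem 3.** For fixed $\varepsilon>0$, uniformly for $y\ge n^\varepsilon$,
$$f(n,y)=(1+o(1))\sum_{p\le\min(y,\sqrt n)}f(n/p,p).$$

We do not decide whether $c<7$.

### Method

In outline, our argument resembles the direct method of de la Bretèche and Tenenbaum [1] for gaps between prime factors. They treat a non-additive statistic by discarding the extreme scales, separating the prime factors at large gaps, and sieving. What remains is a sum over chains of primes, whose transform has a single dominant pole. Tails are removed by an exponential moment.

Our statistic is the solution of a global optimisation problem, so the main task is to show that it separates at all. Lemma 5 shows that a gap between consecutive prime factors confines a path until the path meets $\mathcal A(n/B)$, for a suitable parameter $B$. This lets us cut a longest path into independent local pieces. Lemma 1 shows that arbitrary local pieces can be joined again with little loss.

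The problem thus becomes a weighted count of chains of primes satisfying a gap condition. For these chains, the sieve and transform analysis has been carried out by Weingartner [11], whose theorem we quote. McNew [3] used a related decomposition for statistics of the divisor graph of order $n$, such as its path cover number.

## 2. Notation and quoted results

Let $P^+(m)$ and $P^-(m)$ be the largest and smallest prime factors of $m$, with $P^+(1)=1$ and $P^-(1)=\infty$. Write $m=q_1\cdots q_k$ with primes $q_1\ge\dots\ge q_k$. The *prefixes* of $m$ are the products $q_1\cdots q_j$ for $0\le j\le k$. Let $R_z(m)$ be the prefix formed by all the prime factors exceeding $z$. Put
$$F(1)=1,\qquad F(m)=\max_{1\le j\le k}q_1\cdots q_{j-1}q_j^2,\qquad \mathcal A(x)=\{m:F(m)\le x\}.$$
Every divisor of an element of $\mathcal A(x)$ lies in $\mathcal A(x)$. If $P^-(M)\ge P^+(d)$, then
$$Md\in\mathcal A(x)\iff M\in\mathcal A(x)\ \text{ and }\ d\in\mathcal A(x/M).\tag{1}$$

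Let $A(x,t,z)$ count the $m\le x$ with $F(m)\le xt$ and $P^-(m)>z$. Weingartner [11, Theorem 10] proved that, for $t,z\ge1$ and $x\ge\max(2,t,z)$,
$$A(x,t,z)=1+\sum_{z<p\le\sqrt{xt}}1+\frac{a_{t,z}\,x}{\log xt}\Big(1+O\Big(\frac1{\log xt}+\frac{\log^2 2tz}{\log^2xt}\Big)\Big),\tag{2}$$
where $a_{t,z}\asymp\log(1+t/z)/\log 2z$ does not depend on $x$. We also use Saias's bound [7]
$$A(x,t,z)-1\ll\frac{x\log 2t}{\log (2xt)\log 2z}\qquad(x,t,z\ge1).\tag{3}$$
It follows from (2) in the range of (2). It is trivial for $x<\max(2,z)$, and it is the usual sieve bound for $t>x$.

Let $\Psi(w,z)$ count the $z$-smooth integers up to $w$. For $z\ge10$ and $w\ge1$, Rankin's method with $\sigma=1/\log z$ gives
$$\frac{\Psi(w,z)}w+\sum_{d>w,\ P^+(d)\le z}\frac1d\le w^{-\sigma}\prod_{p\le z}(1-p^{\sigma-1})^{-1}\ll w^{-1/\log z}\log z.\tag{4}$$

In §7 we use a theorem of Panaitopol [4, Theorem 1]:
$$\pi(u+v)\le\pi(u)+\pi(v)\quad\text{for integers }2\le u\le v\le29u.\tag{5}$$

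In §§3–6, $\Gamma_x$ denotes either of our two graphs on the integers up to the real number $x$, and $h$ denotes the corresponding function $f$ or $g$. Both graphs have the following properties.

- Every divisibility edge is an edge of $\Gamma_x$, and adjacent vertices have least common multiple at most $x$.
- The integers $bu,bv$ are adjacent in $\Gamma_x$ exactly when $u,v$ are adjacent in $\Gamma_{x/b}$.
- If a prime $q$ divides adjacent vertices $u,v$ to different powers, then
$$\min(u,v)\le x/q.\tag{6}$$

A *linear forest* is a family of vertex-disjoint paths, where single vertices are allowed as paths. Its size $|\mathcal L|$ is its number of vertices, and its *ends* are the ends of its paths.

## 3. Joining paths

**Lemma 1.** Let $K\ge1$ be an integer, $B=2^{10K}$, $N=n/B\ge1$ and $y\ge2$. Let $\mathcal L$ be a linear forest of $y$-smooth integers in $\Gamma_n$, all of whose ends lie in $\mathcal A(N)$. Then
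$$h(n,y)\ge(1-2/K)|\mathcal L|.$$

*Proof.* **A tree of bounded degree.** Let $\mathcal O$ be the set of odd $y$-smooth elements of $\mathcal A(N)$. For each $m\in\mathcal O\setminus\{1\}$, put $q=P^-(m)$ and draw divisibility edges as follows.

- If $q=3$, join $m$ to $m'=m/3$.
- If $q\ge5$, let $q'$ be the prime preceding $q$. Join $m$ to $mq'$, and join $mq'$ to $m'=mq'/q$.

In both cases $m'\in\mathcal O$ and $m'<m$. In the second case $mq'\le F(m)\le N$. We obtain a connected graph on a set $\mathcal T\supseteq\mathcal O$ of odd $y$-smooth integers up to $N$.

An integer $w$ occurs at most once as $m$. It occurs at most twice as $m'$, since either $m=3w$ or $q'=P^-(w)$. It occurs at most once as $mq'$, since then $q'=P^-(w)$. So all degrees are at most $1+2+2=5$. Choose a spanning tree $T$, and properly colour its edges with the colours $0,\dots,4$.

**Freeing ten copies of the tree.** Call a vertex of $\Gamma_n$ a *hub* if its odd part lies in $\mathcal T$. All ends of $\mathcal L$ are hubs, so each maximal subpath of non-hubs lies between two hubs. For $0\le j<K$, put
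$$Q_j=\{2^iw:\ w\in\mathcal T,\ 10j\le i<10j+10\}.$$
These are disjoint sets of hubs.

For a given $j$, delete from $\mathcal L$ the vertices of $Q_j$, and every maximal subpath of non-hubs that is next to one of them in $\mathcal L$. Each vertex is deleted for at most two values of $j$. Hence some $j$ leaves a linear forest $\mathcal L'$ with $|\mathcal L'|\ge(1-2/K)|\mathcal L|$. A surviving non-hub keeps both its neighbours, so all ends of $\mathcal L'$ are hubs.

For each edge $\{w,w'\}$ of $T$, of colour $s$, reserve the two edges $\{2^iw,2^iw'\}$ with $i=10j+2s$ and $i=10j+2s+1$. The reserved edges are vertex-disjoint from each other and from $\mathcal L'$.

**An Euler tour.** Form a multigraph on $\mathcal T$, with loops allowed. It has the edges of $T$ and, for each path of $\mathcal L'$, an edge joining the odd parts of the two ends of that path.

We make the standard parity correction. Pair the vertices of odd degree, and take the symmetric difference of the paths in $T$ joining the pairs. Add a second copy of each edge in this symmetric difference. The multigraph is now connected with all degrees even, so it has an Euler tour.

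Replace each edge of the tour by the corresponding path of $\mathcal L'$ or by its own reserved edge. These paths are vertex-disjoint. The last vertex of each has the same odd part as the first vertex of the next, so one of the two divides the other. Their concatenation is a path containing every vertex of $\mathcal L'$. ∎

## 4. Discarding vertices with a bad prefix

In this section $n$ is large, $L=\log n$, $1\le B\le\sqrt n$ and $N=n/B$. We use the Schinzel–Szekeres decomposition, as in [7, 10].

For $m\le n$ outside $\mathcal A(N)$, let $b(m)$ be the shortest prefix of $m$ outside $\mathcal A(N)$. The letter $b$ will run over these prefixes. Put $p_b=P^-(b)$ and $x_b=n/b$. Then
$$b/p_b\in\mathcal A(N),\qquad bp_b>N,\qquad x_b<Bp_b.$$
Let $C_b$ be the set of integers up to $n$ having $b$ as a prefix. The sets $C_b$ partition the vertices outside $\mathcal A(N)$, and $|C_b|\le x_b$. Call $b$ *heavy* if $x_b>p_b/L^3$, and *light* otherwise.

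**Lemma 2.** For $Z\ge2$,
$$\sum_{b\text{ heavy}}x_b\ll\frac{n\log(BL)\log L}{L},\qquad \sum_{\substack{b\text{ heavy}\\p_b>Z}}\frac{x_b}{\log p_b}\ll\frac{n\log (BL)}{L\log Z}.$$

*Proof.* Write a heavy $b$ as $Mp$ with $p=p_b$. Then
$$M\in\mathcal A(N),\qquad P^-(M)\ge p,\qquad N/p^2<M<nL^3/p^2.$$
The terms with $M=1$ have $\sum1/p\ll\log(BL)/L$ by Mertens' theorem. This is acceptable in both estimates.

Now fix $p$. The values $M>1$ are covered by $O(\log (BL))$ intervals $(X/2,X]$ with $\max(1,N/p^2)\le X\le N$. By (3), each interval contains at most
$$A(X,N/X,p-1)-1\ll X/L$$
of them. Thus $\sum_{M>1}1/M\ll\log(BL)/L$. To finish, use $\sum_{p\le n}1/p\ll\log L$ and $\sum_{p>Z}1/(p\log p)\ll1/\log Z$. ∎

A *visit* of a linear forest to $C_b$ is a maximal subpath contained in $C_b$. It is *proper* if it is not a whole path of the forest.

A proper visit is incident to an edge of the forest leaving $C_b$. The two vertices of this edge differ in the exponent of some prime $q\ge p_b$, since otherwise both would have prefix $b$. By (6), the smaller vertex $u$ satisfies $p_b\le n/u$. Each $u$ lies on at most two edges, and each edge borders at most two visits. Therefore
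$$\sum_{\text{proper visits}}p_b\le4\sum_{u\le n}\frac nu\ll nL.\tag{7}$$

The next lemma is a form of Tenenbaum's upper bound [10]. Sharper bounds appear in [7, 9].

**Lemma 3.** For large $n$, a linear forest with $k$ paths in $\Gamma_n$ has size
$$\ll \frac{n(\log\log n)^2}{\log n}+k\sqrt n.$$

*Proof.* Take $B=1$. There are $O(n/L)$ vertices in $\mathcal A(n)$. The heavy classes contain $O(n(\log L)^2/L)$ vertices, by Lemma 2. Proper visits to light classes contain $O(n/L^2)$ vertices, by (7). There are at most $k$ other visits. Each has fewer than $\sqrt n$ vertices, because $x_b<p_b\le b=n/x_b$. ∎

**Lemma 4.** Let $BL^6\le Z\le n$. On any path in $\Gamma_n$, the number of vertices $m$ with $R_Z(m)\notin\mathcal A(N)$ is
$$\ll\frac{n\log(BL)(\log L)^2}{L\log Z}.$$

*Proof.* These vertices lie in classes $C_b$ with $p_b>Z$. Let $k_b$ be the number of visits to $C_b$. At most one visit is not proper, so (7) gives $\sum k_bp_b\ll nL$.

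A light class contributes at most $k_bp_b/L^3$ vertices. For a heavy class, the inequality $p_b>BL^6$ gives
$$x_b\ge\sqrt{p_b},\qquad \sqrt{x_b}\le\sqrt{Bp_b}\le p_b/L^3.$$
Divide the visits to this class by $b$, and apply Lemma 3 in $\Gamma_{x_b}$. The class contributes
$$\ll \frac{x_b(\log L)^2}{\log p_b}+\frac{k_bp_b}{L^3}.$$
Sum over $b$ and apply Lemma 2. ∎

## 5. A gap between prime factors is a barrier

Let $N=n/B$, where $B\ge2$. Let $U\ge1$ and $Z$ satisfy
$$\log Z>4U(U+1)\log B.\tag{8}$$
Call $m\le n$ *regular* if
$$R_Z(m)\in\mathcal A(N)\qquad\text{and}\qquad n/R_{Z^2}(m)\le Z^U.$$

**Lemma 5.** If $m\notin\mathcal A(N)$ is regular, then its connected component in $\Gamma_n\setminus\mathcal A(N)$ has at most $Z^U$ vertices.

*Proof.* **Choosing a point in a gap.** The integer $m$ has at most $U$ prime factors in $(Z,Z^2]$. So some open interval $I\subseteq(Z,Z^2)$, of logarithmic length at least $(\log Z)/(U+1)$, contains no prime factor of $m$.

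The prefix $M=R_z(m)$ is the same for all $z\in I$. Regularity gives $M\in\mathcal A(N)$ and $n/M\le Z^U$. Put $t=N/M$, and consider the intervals
$$J_r=(t^{1/r},\,B^2t^{1/r}),\qquad r=1,2,\dots$$
For $r\ge2U$ they lie below $B^2\sqrt Z\le Z$. The others have total logarithmic length at most $4U\log B$. By (8), we can fix $z\in I$ outside every $J_r$.

**The prefix above $z$ cannot change.** We claim that $R_z=M$ throughout the component. This proves the lemma, since $M$ has at most $Z^U$ multiples up to $n$.

If two vertices outside $\mathcal A(N)$ are adjacent, their least common multiple is also a vertex outside $\mathcal A(N)$. So if the claim fails, there are integers $u\mid v\le n$, both outside $\mathcal A(N)$, with
$$R_z(u)=M_0,\qquad R_z(v)=M_0e,\qquad e>z,\qquad M\in\{M_0,M_0e\}.$$
Since $M_0\mid M$, we have $M_0\in\mathcal A(N)$. Hence $b=b(u)$ has the form $M_0q_1\cdots q_r$, with $r\ge1$ and primes $z\ge q_1\ge\dots\ge q_r$. Also $e\mid v/u$, so
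$$N/q_r<b\le BN/e.$$
It follows that
$$z/B<e/B\le N/b<q_r\le z.$$
Thus $N/b$ and all the $q_i$ lie in $(z/B,z]$, and $1/B\le N/(be)<1$. Multiplying these bounds gives
$$\frac{z^{r+1}}{B^{r+1}}<\frac N{M_0}<z^{r+1},\qquad \frac{z^r}{B^{r+1}}<\frac N{M_0e}<z^r.$$
If $M=M_0$, then $z\in J_{r+1}$. If $M=M_0e$, then $z\in J_r$. Both contradict the choice of $z$. ∎

## 6. Proofs of Theorems 1 and 3

For a large parameter $\Lambda$, set
$$K=\lceil\Lambda^{2/5}\rceil,\quad B=2^{10K},\quad U=20\log\Lambda,\quad Z=\exp(\Lambda^{4/5}),\quad Y=Z^{2U},$$
and put $\delta=\delta(\Lambda)=\Lambda^{-2/5}(\log\Lambda)^6$. We use these same parameters for all real $n$ with
$$\Lambda/2\le\log n\le2\Lambda,\tag{9}$$
and we write $N=n/B$. The hypotheses of Lemmas 4 and 5 hold in this range.

For $t\ge1$, let $\Phi(t)$ be the largest size of a linear forest of $Y$-smooth integers in $\Gamma_{Bt}$ with all ends in $\mathcal A(t)$. Put $\Phi(t)=0$ for $t<1$. Then $\Phi$ is a nondecreasing, right-continuous step function that depends on $\Lambda$ but not on $n$. It satisfies $\Phi(t)\le\Psi(Bt,Y)$. Define
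$$S(n,y)=\sum_{\substack{M\in\mathcal A(N)\\P^-(M)>Y,\ P^+(M)\le y}}\Phi(N/M).$$

**Proposition 6.** Uniformly for $n$ in the range (9) and $y\ge Y$,
$$h(n,y)=S(n,y)+O(\delta n/\Lambda).$$

*Proof.* **Lower bound.** For each $M$ in the sum, multiply an optimal forest for $\Phi(N/M)$ by $M$. The resulting forests are disjoint, since $R_Y$ recovers $M$. Their ends lie in $\mathcal A(N)$ by (1). Lemma 1 gives $h(n,y)\ge(1-2/K)S(n,y)$. By Lemma 3,
$$S(n,y)\ll n(\log\Lambda)^2/\Lambda,\tag{10}$$
and the lower bound follows.

**Upper bound.** Let $P$ be a path of $y$-smooth integers in $\Gamma_n$. By Lemma 4, the first regularity condition fails at $O(\delta n/\Lambda)$ vertices of $P$. If the second fails at $m$, then either $m<nZ^{-U/2}$, or $m$ has a $Z^2$-smooth divisor exceeding $Z^{U/2}$. By (4), there are $O(n\Lambda^{-4})$ such integers up to $n$. So $P$ has $O(\delta n/\Lambda)$ irregular vertices.

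Call an edge of $P$ *crossing* if $R_Y$ takes different values at its two vertices. By (6), there are at most $2n/Y$ crossing edges. Call a maximal subpath of $P$ outside $\mathcal A(N)$ a *run*. Delete every run that contains an end of $P$ or a vertex of a crossing edge. Then delete the remaining crossing edges.

At most $2+4n/Y$ runs are deleted. By Lemma 5, each of them either has at most $Z^U$ vertices or consists entirely of irregular vertices. The number of vertices lost is therefore at most
$$(2+4n/Y)Z^U+O(\delta n/\Lambda)\ll\delta n/\Lambda.$$

A surviving vertex outside $\mathcal A(N)$ still has two neighbours. So the remaining linear forest has all its ends in $\mathcal A(N)$. On each of its paths, $R_Y$ has a constant value $M$, and $M\in\mathcal A(N)$ because $M$ divides an end. Divide the paths with a given $M$ by $M$. By (1) and the definition of $\Phi$, they have at most $\Phi(N/M)$ vertices in total. Summing over $M$ completes the proof. ∎

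### Proof of Theorem 1

Put $t_0=Y^U$, so that $t_0=n^{o(1)}$. By (4), the terms of $S(n,n)$ with $N/M>t_0$ contribute
$$\ll\sum_{M\le n}\frac nM\,e^{-U}\log Y\ll \frac n{\Lambda^2}.$$
We may therefore replace $\Phi(t)$ by $\Phi(\min(t,t_0))$. Let $\Delta(t)\ge0$ be the jump of $\Phi$ at $t$. Summing over the jumps gives
$$S(n,n)=\sum_{1\le t\le t_0}\Delta(t)\,A(N/t,t,Y)+O(n/\Lambda^2).$$

Now apply (2). Its first two terms contribute $O(\Phi(t_0)\sqrt N)=O(Bt_0\sqrt n)$, which is negligible. Its relative error is
$$\ll (U\log Y/\Lambda)^2\ll\Lambda^{-2/5}(\log\Lambda)^4.$$
Also $\log N=(1+O(\Lambda^{-3/5}))\log n$. Since all the weights are nonnegative,
$$S(n,n)=\frac{c_\Lambda n}{\log n}\Big(1+O\big(\Lambda^{-2/5}(\log\Lambda)^4\big)\Big)+O\Big(\frac n{\Lambda^2}\Big),\qquad c_\Lambda=\frac1B\sum_{1\le t\le t_0}\Delta(t)\frac{a_{t,Y}}t.$$
By (10), $c_\Lambda\ll(\log\Lambda)^2$. Proposition 6 now gives, throughout the range (9),
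$$\frac{h(n)\log n}{n}=c_\Lambda+O(\delta(\Lambda)).\tag{11}$$

At $n=e^{2\Lambda}$, formula (11) holds with both $\Lambda$ and $2\Lambda$. Hence $c_{2\Lambda}-c_\Lambda\ll\delta(\Lambda)$. Since $\sum_{j\ge0}\delta(2^j\Lambda)\ll\delta(\Lambda)$, the numbers $c_\Lambda$ converge as $\Lambda$ runs through the powers of 2, and they differ from their limit by $O(\delta(\Lambda))$.

Given $n$, apply (11) with the power of 2 that satisfies $\Lambda\le\log n<2\Lambda$. This gives the stated formulas. Finally, $c'\ge c$ because $g\ge f$, and $c>0$ by Theorem 2, which is proved independently in §7. ∎

### Proof of Theorem 3

Take $\Lambda=\log n$, so that $y\ge Y$ for large $n$. Classifying $M$ by its largest prime factor and using (1) gives the exact identity
$$S(n,y)=\Phi(N)+\sum_{Y<p\le\min(y,\sqrt N)}S(n/p,p).$$
Each $n/p$ lies in the range (9). By Proposition 6, we may replace $S$ by $f$ throughout, with total error $O(\delta n\log\Lambda/\Lambda)$.

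Both $\Phi(N)$ and $\sum_{p\le Y}f(n/p,p)$ are at most $\Psi(n,Y)$, which is $O(n/\Lambda^2)$ by (4). By Lemma 3, the sum of $f(n/p,p)$ over $\sqrt N<p\le\sqrt n$ is $O(n(\log\Lambda)^2\log B/\Lambda^2)$. Thus
$$f(n,y)=\sum_{p\le\min(y,\sqrt n)}f(n/p,p)+o(n/\log n).$$

It remains to show that $f(n,y)\gg_\varepsilon n/\log n$. Fix an integer $k\ge1$ with $\eta=1/(k+2)\le\varepsilon/2$. Let $M$ run over the products of $k$ distinct primes in $(n^\eta,n^{\eta(1+1/(2k))}]$. Then
$$\sum 1/M\gg_k1,\qquad M\in\mathcal A(n),\qquad n^{3\eta/2}\le n/M<n^{2\eta}.$$
Every $d\in\mathcal A(n/M)$ has $P^+(d)<n^\eta$. By (1), the products $Md$ are distinct $y$-smooth elements of $\mathcal A(n)$. Their number is $\sum_M A(n/M)\gg_k n/\log n$, and Theorem 2 applies. ∎

## 7. Proof of Theorem 2

We now work in the divisor graph, and we may assume that $y$ is prime. As in [2, 8, 10], we group integers into blocks by their largest prime factor. The gain comes from alternating large and small primes, and from an induction hypothesis that lets us prescribe the ends of each block.

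Let $V(x,y)$ count the $y$-smooth elements of $\mathcal A(2x)$. Let $p_1<p_2<\cdots$ be the primes, and put $k=\pi(\min(y,\sqrt{2x}))$. By (1),
$$V(x,y)=1+\sum_{i\le k}V(x/p_i,p_i).\tag{12}$$
For $x<36$, the value of $V$ can be read from the following list of all $m>1$ with $F(m)/2<36$.

| $m$ | 2, 4, 6, 8, 12, 16, 18, 20, 24, 28, 30, 32 | 3 | 5, 10 | 9 | 15 | 7, 14 | 21 |
|---|---|---|---|---|---|---|---|
| $F(m)/2$ | $m$ | 4.5 | 12.5 | 13.5 | 22.5 | 24.5 | 31.5 |

### 7.1. Wheels

A *wheel* for $(x,y)$ is a set $W$ of $y$-smooth integers up to $x$, containing 1 and 2, such that $W\setminus\{1\}$ is a clique or has a spanning cycle.

Any two distinct $u,v\in W$ are the ends of a spanning path of $W$. This is clear for a clique, or if $1\in\{u,v\}$. Otherwise, follow the cycle from $u$ to the predecessor of $v$, pass through 1 to the predecessor of $u$, and follow the cycle backwards to $v$. We deduce:

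**(∗)** If $u,v\le x$ are distinct and $y$-smooth, and one of them is even, then some $y$-smooth path from $u$ to $v$ in $[1,x]$ contains $W$.

Indeed, suppose $v$ is even. If neither lies in $W$, attach $u$ to 1 and $v$ to 2. If only $u$ is outside $W$, attach it to 1. If only $v$ is outside $W$, attach it to an element of $\{1,2\}\setminus\{u\}$.

Call $(x,y)$ *exceptional* in the following four cases.

- E1: $4.5\le x<12$ and $y\ge3$. Here $V=4,5,6$ on $[4.5,6)$, $[6,8)$, $[8,12)$ respectively.
- E2: $13.5\le x<18$ and $y=3$. Here $V=8$ for $x<16$, and $V=9$ otherwise.
- E3: $12.5\le x<15$ and $y\ge5$. Here $V\le10$.
- E4: $24.5\le x<28$ and $y\ge7$. Here $V=17$.

**Claim.** Every non-exceptional pair $(x,y)$ with $x\ge2$ has a wheel of size at least $V(x,y)$.

This gives Theorem 2 for non-exceptional pairs. For exceptional pairs, the first path listed for each case in §7.3 suffices.

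We prove the Claim by induction on $\lfloor x\rfloor$. In the lists below, a bracketed entry is included when it does not exceed the current size bound. We begin with three direct cases.

- If $k\le1$, take the powers of 2 up to $x$, including 1.
- If $k=3$ and $15\le x<18$, take 1 and the cycle $2,10,5,15,3,6,12,4,[16],8$.
- If $k=4$ and $28\le x<36$, take 1 and the cycle
$$2,10,20,5,[30],15,3,27,9,18,6,12,24,8,16,[32],4,28,7,14.$$

In all remaining cases $x\ge p_k^2/2$. Moreover $x\in[12,13.5)\cup[18,\infty)$ if $k=2$, $x\ge18$ if $k=3$, and $x\ge36$ if $k=4$.

### 7.2. The inductive step

Put $\ell=k$ if $k\le10$, and $\ell=k-1$ otherwise. List the first $\ell$ primes in the order
$$p_1,\ p_\ell,\ p_2,\ p_{\ell-1},\ p_3,\ \dots$$
Give each odd prime $q$ in the list a pair of *ports* $(u,v)$:

- $(2,3)$ for $q=p_\ell$;
- $(2p_i,p_{i+1})$ for $q=p_{\ell+1-i}$, where $2\le i\le\ell/2$;
- $(1,2)$ for $q=p_i$, where $2\le i\le(\ell+1)/2$.

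For the last prime in the list, replace $v$ by 4. If $k\ge11$, give the omitted prime $p_k$ the ports $(2,8)$.

The ports of $q$ are distinct and $q$-smooth, and one is even. We check that they are at most $x/q$. This is immediate for $k\le3$, and for the pairs $(2,3)$ and $(2,8)$. Since $p_{i+1}<2p_i$, all other cases follow from
$$2p_ip_{\ell+1-i}\le x\qquad(2\le i\le\ell/2).\tag{13}$$
For $4\le k\le10$, this is verified directly.

| $k$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| largest left side | 30 | 42 | 70 | 110 | 154 | 182 | 286 |
| lower bound for $x$ | 36 | 60.5 | 84.5 | 144.5 | 180.5 | 264.5 | 420.5 |

For $k\ge11$, it suffices to show that $4p_ip_{k-i}\le p_k^2$. This is clear if $p_{k-i}\ge4p_i$. Otherwise (5) gives
$$\pi(p_i+p_{k-i}-1)\le\pi(p_i)+\pi(p_{k-i}-1)=k-1.$$
So $p_i+p_{k-i}\le p_k$, and the arithmetic–geometric mean inequality gives (13).

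Suppose that for each odd prime $q\le p_k$ we have a path $P_q$ from its first port to its second, consisting of at least $V(x/q,q)$ integers that are $q$-smooth and at most $x/q$. The blocks $qP_q$ are disjoint, since the elements of $qP_q$ have largest prime factor $q$. In the listed order they join to form a path
$$2,\quad 2p_\ell,\dots,3p_\ell,\quad 3,\dots,6,\quad 6p_{\ell-1},\dots,5p_{\ell-1},\quad 5,\dots,10,\quad\dots$$
ending at a multiple of 4. Continue to 4, and return to 2 through the other powers of 2 in $[8,x]$, visiting 8 last. If $k\ge11$, insert the reversed block $p_kP_{p_k}$ between 8 and 2. By (12), this cycle together with 1 is a wheel of size at least $V(x,y)$.

If $(x/q,q)$ is not exceptional, then $P_q$ exists by the induction hypothesis and (∗). It remains to treat the exceptional blocks.

### 7.3. Exceptional blocks

We first note which ports can occur.

- For $q=3$, the ports are $(2,4)$, $(1,4)$ or $(1,2)$, according as $k=2$, $k=3$ or $k\ge4$. An exceptional block has $x/3\ge6$, and $x/3\ge12$ in the last case.
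- The pair $(2,4)$ occurs only for $q=3$, and $(6,4)$ only for $q=5$. The pair $(2,8)$ occurs only with $x/q\ge31/2$.
- If $q=p_i\ge7$ has a port 1, then $x/q\ge p_{2i-1}^2/(2p_i)>15$.
- If $q=5$ has a port 1, its block is exceptional only when $k=5$ and $62.5\le x<75$.

In this last situation, keep the blocks for 11 and 3. Follow them with
$$5\cdot(6,3,12,4,8,2,10,5,1),\qquad 7\cdot(5,1,3,6,2,8,4),$$
and close the cycle through 4 as before. These two blocks have $16\ge V(x/5,5)+V(x/7,7)$ vertices in total.

The table below covers every other exceptional block. In it, $r$ is an odd prime and $r^+$ is the next prime. The symbol ⇝ denotes a spanning path of the 15-element wheel formed by 1 and the cycle
$$2,10,20,5,15,3,9,18,6,12,24,8,16,4.$$

| Case | Ports | Path $P_q$ |
|---|---|---|
| E1 | $(2,3)$ | 2, [8], 4, 1, [6], 3 |
| | $(2,4)$ | 2, 6, 3, 1, [8], 4 |
| | $(1,4)$ | 1, 3, 6, 2, [8], 4 |
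| | $(2r,4)$ | $2r$, $r$, 1, 2, [8], 4 |
| | $(2r,r^+)$ | $2r$, 2, [8], 4, 1, $r^+$ |
| E2 | $(2,4)$ | 2, [16], 8, 1, 9, 3, 6, 12, 4 |
| | $(1,4)$ | 1, 9, 3, 6, 12, 2, [16], 8, 4 |
| | $(1,2)$ | 1, 9, 3, 6, 12, 4, [16], 8, 2 |
| E3 | $(2,3)$ | 2, 10, 5, 1, 8, 4, 12, 6, 3, 9 |
| | $(6,4)$ | 6, 12, 3, 9, 1, 5, 10, 2, 8, 4 |
| | $(6,5)$ | 6, 12, 3, 9, 1, 8, 4, 2, 10, 5 |
| | $(2r,4)$, $r\ge5$ | $2r$, $r$, 1, 9, 3, 6, 12, 2, 8, 4 |
| | $(2r,r^+)$, $r\ge5$ | $2r$, 2, 8, 4, 12, 6, 3, 9, 1, $r^+$ |
| E4 | $(1,2)$ | 1, 14, 7, 21, 3, 15, 5, 10, 20, 4, 16, 8, 24, 12, 6, 18, 2 |
| | $(1,4)$ | 1, 7, 14, 2, 10, 20, 5, 15, 3, 9, 18, 6, 12, 24, 8, 16, 4 |
| | $(6,5)$ | 6, 12, 24, 8, 16, 4, 20, 10, 2, 14, 7, 1, 18, 9, 3, 15, 5 |
| | $(10,4)$ | 10, 20, 5, 15, 3, 9, 18, 6, 12, 24, 2, 14, 7, 1, 8, 16, 4 |
| | $(10,7)$ | 10 ⇝ 1, 14, 7 |
| | $(2,v)$, $v\in\{3,8\}$ | 14, 7, 1 ⇝ $v$ |
| | $(2r,4)$, $r\ge7$ | $2r$, $r$, 1 ⇝ 4 |
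| | $(2r,r^+)$, $r\ge7$ | $2r$, 2 ⇝ 1, $r^+$ |

Each path is $q$-smooth, lies in $[1,x/q]$, and has at least $V(x/q,q)$ vertices. One row ends at 9 instead of 3, and one starts at 14 instead of 2. The blocks still join, because $9q$ is adjacent to 3 and $14q$ is adjacent to 2.

This completes the induction and proves $f(x,y)\ge V(x,y)$. Since $A(2x)\sim2ax/\log x$ by [11, Theorem 1], we obtain $c\ge2a>3.0759$. ∎
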